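\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{.5em}{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\lambda}

\begin{document}
\thispagestyle{empty}

\begin{center}
\textbf{\Large Multiply Balanced Detachments from Two Matchings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent
A short, self-contained proof is given of the theorem of Bahmanian and Rodger on detachments of edge-colored multigraphs. Their theorem shares out degrees and multiplicities evenly, both in the whole graph and in each color class, and preserves the number of components of each color class that meets a parity condition. Earlier proofs split off one vertex at a time and follow the balance conditions through an induction. Here all vertices are split at once, and a single exchange of edges between two vertices shows that an extremal detachment has all the required properties. The only tool is that the union of two matchings is bipartite.
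}

\section{Introduction}

Graphs in this paper are finite and undirected, and may have loops and parallel edges. A \textit{$k$-edge-coloring} gives each edge one of the colors $1,\ldots,k$; it need not be proper.

Roughly, one detaches a graph by breaking each vertex into several vertices and handing each end of an edge to one of them. To be exact, let $H$ be a graph and let $\eta$ assign a positive integer to each of its vertices. An \textit{$\eta$-detachment} of $H$ is a graph $G$ on the same set of edges, together with an \textit{amalgamation function} $\psi:V(G)\to V(H)$, such that $|\psi^{-1}(w)|=\eta(w)$ for all $w\in V(H)$, and an edge with ends $u,v$ in $G$ has ends $\psi(u),\psi(v)$ in $H$. Edges keep their colors. The sets $\psi^{-1}(w)$ will be called \textit{fibers}, and $H$ is an \textit{amalgamation} of $G$.

Our purpose is to give a simple proof of Theorem \ref{main}, which is due to Bahmanian and Rodger \cite{BR}. It provides a loopless detachment in which, for the whole graph and for each color class, (i) degrees are nearly equal within a fiber, (ii) multiplicities are nearly equal within a fiber, and (iii) multiplicities are nearly equal between two fibers. In addition, (iv) a color class whose average degree on every fiber is an even integer gains no components.

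Amalgamations were used by Hilton \cite{H} and by Hilton and Rodger \cite{HR} to construct Hamiltonian decompositions, and Theorem \ref{main} extends their detachment results to arbitrary graphs. The proof in \cite{BR} splits off one vertex at a time, applying de Werra's theorem on bipartite edge-colorings twice at each step. A more economical way to make such a step is the rounding lemma of Nash-Williams for two laminar families \cite[Lemma 2]{NW}. Bahmanian used that lemma to extend the balance conditions to hypergraphs \cite{B1}, and then to obtain an exact criterion for preserving connectivity when one vertex of a hypergraph is split \cite{B2}. Theorem \ref{main} can be deduced by applying the result of \cite{B2} to each vertex in turn. Even for graphs, this route needs the rounding lemma for every denominator, along with estimates for the degrees, loops and multiplicities of all the partly detached graphs, to be carried through an induction.

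The proof below has no partly detached graphs and no such estimates. Its starting point is that (ii) and (iii) alone are trivial to achieve, by dealing out the edges cyclically. They then survive any exchange that shares edges evenly between two vertices of a fiber, and one such exchange yields both (i) and (iv). Since only two vertices take part, we only ever divide by two, and for this a pair of matchings is enough. We prove all of Theorem \ref{main} in this way; the further results of \cite{B2} are not addressed.

Several ingredients have earlier sources. Lemma \ref{half} is the case of denominator two of Nash-Williams' lemma, and two-coloring a union of matchings is a standard device. Repairing a coloring by local exchanges appears in the work of Hilton and Johnson \cite{HJ} and Johnson \cite{J} on factorizations of complete graphs. It is also the method of Bryant and Maenhaut \cite{BM} and Bryant \cite{Br}, who balance the color degrees on a set of interchangeable vertices; their work is the closest in spirit to ours. Grouping edges by the component that they enter is taken from rule (M2) of \cite{BR} and the wings of \cite{B2}. What is added here is the cyclic starting point together with one exchange that controls all seven conditions of the theorem at the same time.

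Section \ref{term} fixes notation and proves the one lemma that we need. Theorem \ref{main} is proved in Section \ref{mainsec}, and Section \ref{ham} recovers from it the Hamiltonian decompositions found in \cite{BR}.

\section{Terminology and more definitions}\label{term}

We follow the notation of \cite{BR}. Thus $\mathbb N$ is the set of positive integers, $\mathbb Z_k=\{1,\ldots,k\}$, and $x\approx y$ stands for $\lfloor y\rfloor\le x\le\lceil y\rceil$. In a graph $G$, we write $d_G(v)$ for the degree of $v$ (a loop counts twice), $\ell_G(v)$ for the number of loops at $v$, $m_G(u,v)$ for the number of edges joining distinct vertices $u$ and $v$, and $\omega(G)$ for the number of components. The \textit{color class} $G(j)$ consists of the edges of color $j$ and their ends. So it has no isolated vertices, and a vertex outside it is given degree $0$ in $G(j)$.

To \textit{level} two integers $a,b$ is to replace them by integers that have the same sum and differ by at most one. We use two facts about this operation.
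\begin{itemize}
\item[(L1)] Both new integers lie between $\min\{a,b\}$ and $\max\{a,b\}$.
\item[(L2)] The sum of the squares does not increase, and it decreases if $|a-b|\ge2$.
\end{itemize}
The first is clear, and the second follows from $2(a^2+b^2)=(a+b)^2+(a-b)^2$.

A family of sets is \textit{laminar} if any two of its members are disjoint or nested. A set $R$ \textit{halves} a set $X$ if $|X\cap R|$ and $|X\setminus R|$ differ by at most one.

\begin{lemma}\label{half}
If $\mathcal A$ and $\mathcal B$ are laminar families of subsets of a finite set $S$, then some $R\subseteq S$ halves every member of $\mathcal A\cup\mathcal B$.
\end{lemma}

\begin{proof}
Take the members $X$ of $\mathcal A$ in order of nondecreasing size, and pair off the still unpaired elements of $X$ until at most one is left. Any earlier member that meets $X$ lies inside $X$, so $X$ now consists of whole pairs and at most one other element. The pairs form a matching on $S$. Build a second matching from $\mathcal B$ in the same way. Every cycle in their union alternates between the two matchings, so the union is bipartite. Let $R$ be one side of a bipartition. It contains exactly one element of each pair, and hence halves every member of both families.
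\end{proof}

\section{Main Theorem}\label{mainsec}

We keep the labels of \cite[Theorem 3.1]{BR}. Degrees are the subject of (A1) and (A2), multiplicities of (A3)--(A6), and connectivity of (A7).

\begin{theorem}[Bahmanian and Rodger]\label{main}
Suppose that $H$ is a $k$-edge-colored graph, that $\eta:V(H)\to\mathbb N$, and that $H$ has no loop at any vertex $w$ with $\eta(w)=1$. Then $H$ has a loopless $\eta$-detachment $G$, with amalgamation function $\psi$, for which the following hold. In \textup{(A1)--(A6)}, $j$ is any color, $w,z$ are any vertices of $H$ with $w\ne z$ where both occur, $u\in\psi^{-1}(w)$, $u'\in\psi^{-1}(w)\setminus\{u\}$, and $v\in\psi^{-1}(z)$.
\begin{itemize}
\item[\textup{(A1)}] $d_G(u)\approx d_H(w)/\eta(w)$;
\item[\textup{(A2)}] $d_{G(j)}(u)\approx d_{H(j)}(w)/\eta(w)$;
\item[\textup{(A3)}] $m_G(u,u')\approx \ell_H(w)/\binom{\eta(w)}2$;
\item[\textup{(A4)}] $m_{G(j)}(u,u')\approx \ell_{H(j)}(w)/\binom{\eta(w)}2$;
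\item[\textup{(A5)}] $m_G(u,v)\approx m_H(w,z)/(\eta(w)\eta(z))$;
\item[\textup{(A6)}] $m_{G(j)}(u,v)\approx m_{H(j)}(w,z)/(\eta(w)\eta(z))$;
\item[\textup{(A7)}] $\omega(G(j))=\omega(H(j))$ for every color $j$ such that $d_{H(j)}(w)/\eta(w)$ is an even integer for all $w\in V(H)$.
\end{itemize}
\end{theorem}

\begin{proof}
We first choose $G$ extremally among the detachments that satisfy (A3)--(A6). We then define the exchange, and use it to verify (A1), (A2) and (A7).

\medskip\noindent\textbf{The choice of $G$.}
Fix disjoint fibers $V_w$ with $|V_w|=\eta(w)$, for $w\in V(H)$, and let $V$ be their union. Call a loopless $\eta$-detachment with these fibers \textit{admissible} if it satisfies (A3)--(A6).

An admissible detachment exists. Suppose that some edge of $H$ has ends $w,z$, where $w=z$ is allowed. Let $P_1,\ldots,P_N$ be the unordered pairs $\{u,v\}$ with $u\in V_w$, $v\in V_z$ and $u\neq v$. Then $N=\eta(w)\eta(z)$ if $w\ne z$ and $N=\binom{\eta(w)}2$ if $w=z$, and the hypothesis on loops gives $N\ge1$. List the edges with ends $w,z$ so that the edges of each color are consecutive, and deal them out to $P_1,\ldots,P_N,P_1,P_2,\ldots$ in turn, each edge taking its pair as its ends. From any $t$ consecutive edges, each pair receives $\lfloor t/N\rfloor$ or $\lceil t/N\rceil$. Applied to the whole list and to each color, for all such $w,z$, this gives (A3)--(A6).

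Let $J$ be the set of colors to which (A7) applies. Among the admissible detachments, choose $G$ to minimize
$$\Phi(G)=\sum_{v\in V}\Big(d_G(v)^2+\sum_{j\in\mathbb Z_k}d_{G(j)}(v)^2\Big)
\quad\text{and, subject to this,}\quad
\Omega(G)=\sum_{j\in J}\omega(G(j)).$$

\medskip\noindent\textbf{The exchange.}
Let $u,u'$ be any two distinct vertices of one fiber. Let $S$ be the set of edges of $G$ with exactly one end in $\{u,u'\}$, and call the other end of such an edge its \textit{outer end}. Let $S^v$ be the set of edges in $S$ with outer end $v$, and let $S_j$ be the set of edges in $S$ with color $j$. For each component $C$ of $G(j)-\{u,u'\}$, possibly a single vertex, let $S_{j,C}$ be the set of edges in $S_j$ with outer end in $C$. The families
$$\mathcal A=\{S\}\cup\{S^v\}_{v}\cup\{S^v\cap S_j\}_{v,j}
\qquad\text{and}\qquad
\mathcal B=\{S_j\}_{j}\cup\{S_{j,C}\}_{j,C}$$
are laminar, since each is obtained from $S$ by successive partitioning. Take $R\subseteq S$ as in Lemma \ref{half}. Form $G'$ from $G$ by keeping the outer end of each edge of $S$, and making its other end $u$ if the edge is in $R$, and $u'$ otherwise. Then $G'$ is a loopless $\eta$-detachment of $H$ with the same fibers. In the whole graph and in each color class, the passage from $G$ to $G'$ has the following effects.
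\begin{itemize}
\item[(B1)] For each $v\notin\{u,u'\}$, the multiplicities $m(u,v)$ and $m(u',v)$ are leveled, because $R$ halves $S^v$ and each $S^v\cap S_j$. No other multiplicity changes.
\item[(B2)] The degrees $d(u)$ and $d(u')$ are leveled, because $R$ halves $S$ and each $S_j$, while an edge joining $u$ to $u'$ contributes one to both degrees. No other degree changes.
\end{itemize}
As $u$ and $u'$ are in the same fiber, (A3)--(A6) place the same bounds on $m(u,v)$ as on $m(u',v)$. So $G'$ is admissible by (B1) and (L1). Also $\Phi(G')\le\Phi(G)$ by (B2) and (L2). The choice of $G$ now gives
\begin{equation}\label{min}
\Phi(G')=\Phi(G)\qquad\text{and}\qquad\Omega(G')\ge\Omega(G).
\end{equation}

\medskip\noindent\textbf{Degrees.}
By \eqref{min}, (B2) and (L2), the degrees of $u$ and $u'$ differ by at most one in $G$ and in each $G(j)$. This holds for any two vertices of a fiber $V_w$. Since the degrees on $V_w$ sum to $d_H(w)$ in $G$ and to $d_{H(j)}(w)$ in $G(j)$, we obtain (A1) and (A2).

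\medskip\noindent\textbf{Components.}
Let $j\in J$. By (A2), the degrees in $G(j)$ are even and are constant on each fiber. We claim that
\begin{equation}\label{comp}
\omega(G'(j))\le\omega(G(j)),
\end{equation}
with strict inequality if $u$ and $u'$ lie in different components of $G(j)$.

If $S_j$ is empty, then $G'(j)=G(j)$, and $u,u'$ are either adjacent in $G(j)$ or both absent from it, so the claim holds. Otherwise both belong to $G(j)$, and some $S_{j,C}$ is nonempty. Its size is even, since
$$|S_{j,C}|=\sum_{v\in V(C)}d_{G(j)}(v)-2|E(C)|.$$
As $R$ halves $S_{j,C}$, both $u$ and $u'$ have a neighbor in $C$ in $G'(j)$. The exchange leaves $C$ intact, so $u$ and $u'$ lie in one component of $G'(j)$. Now identifying $u$ with $u'$ turns $G(j)$ and $G'(j)$ into the same graph $F$. Hence $\omega(G'(j))=\omega(F)\le\omega(G(j))$, and the inequality is strict if $u$ and $u'$ lie in different components of $G(j)$. This proves the claim.

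Since $\Omega(G')\ge\Omega(G)$, the inequality \eqref{comp} is strict for no $j\in J$. The pair $u,u'$ was arbitrary, so for each $j\in J$, every fiber that meets $G(j)$ lies within a single component of $G(j)$. Identifying each such fiber to one vertex therefore preserves the number of components, and it turns $G(j)$ into $H(j)$. This proves (A7), and with it the theorem.
\end{proof}

\section{Hamiltonian Decomposition of {\boldmath$K(a_1,\ldots,a_p;\la_1,\la_2)$}}\label{ham}

For completeness we include the application given in \cite[Theorem 4.3]{BR}. The argument is essentially theirs, with Petersen's theorem in place of evenly-equitable colorings. The graph $K(a_1,\ldots,a_p;\la_1,\la_2)$ has parts of sizes $a_1,\ldots,a_p$, and two distinct vertices are joined by $\la_1$ edges if they are in the same part and by $\la_2$ edges otherwise. We write $\la K_p$ for the complete graph with every edge repeated $\la$ times, and regard two parallel edges as a cycle.

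Petersen's theorem \cite{P} states that every $2r$-regular graph, with loops and parallel edges allowed, decomposes into $r$ spanning $2$-regular subgraphs, or \textit{$2$-factors}. We also use the classical fact that if $p\ge2$ and $\la(p-1)=2r>0$ is even, then $\la K_p$ decomposes into $r$ Hamiltonian cycles. This follows from (A2), (A3) and (A7) when $H$ is a single vertex with $p$ loops of each of $r$ colors and $\eta=p$.

\begin{theorem}[Bahmanian and Rodger]
Let $p\ge2$, $\la_1\ge0$ and $\la_2\ge1$ be integers with $\la_1\ne\la_2$, and let $a_1,\ldots,a_p$ be positive integers, not all equal to $1$. The edges of $K(a_1,\ldots,a_p;\la_1,\la_2)$ can be partitioned into Hamiltonian cycles exactly when
\begin{itemize}
\item[\textup{(i)}] all the $a_i$ have a common value $a$;
\item[\textup{(ii)}] $\la_1(a-1)+\la_2a(p-1)$ is even; and
\item[\textup{(iii)}] $\la_1\le\la_2a(p-1)$.
\end{itemize}
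\end{theorem}

\begin{proof}
A vertex of the $i$th part has degree $(\la_1-\la_2)a_i+\la_2\sum_t a_t-\la_1$. So the graph is regular of even degree precisely when (i) and (ii) hold. These conditions are therefore necessary, and we assume them and write $2k$ for the degree. As $a\ge2$, condition (iii) is equivalent to
\begin{equation}\label{cut}
2k\le\la_2a^2(p-1).
\end{equation}
The right side counts the edges leaving one part. Every Hamiltonian cycle uses at least two of them, so (iii) is necessary.

Conversely, assume \eqref{cut}. Let $H$ be $\la_2a^2K_p$ with $\la_1\binom a2$ loops added at each vertex, so that $H$ is $2ak$-regular. The degree $\la_2a^2(p-1)$ of $\la_2a^2K_p$ is then even, and by \eqref{cut} this graph contains $k$ edge-disjoint Hamiltonian cycles. Deleting them from $H$ leaves a $2k(a-1)$-regular graph, which decomposes into $k(a-1)$ $2$-factors. Give each of $k$ colors one of the cycles and $a-1$ of the $2$-factors. Each $H(j)$ is then spanning, connected and $2a$-regular. Apply Theorem \ref{main} with $\eta\equiv a$. By (A3) and (A5) the detachment is $K(a,\ldots,a;\la_1,\la_2)$, and by (A2) and (A7) each of its color classes is a Hamiltonian cycle.
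\end{proof}

\end{document}
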